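\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sep}{^{+\mathrm{sep}}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Additive polynomials and separable plus closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Singh's theorem that membership in the Frobenius
closure of an ideal becomes ideal membership in a module-finite separable
extension. We also prove directly that the separable integral closure of an
excellent local domain of characteristic $p$ is a big Cohen--Macaulay algebra,
using neither local duality nor the theorem of Hochster and Huneke.
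\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a domain of characteristic $p>0$, and write $R^+$ and $R\sep$ for
its integral closures in an algebraic closure and in a separable closure of
its fraction field. A.~K.~Singh proved that if $R$ is excellent and $z$ lies in
the Frobenius closure of an ideal $I$, then $z\in IS$ for some module-finite
separable extension domain $S$, \cite[Theorem 3.1]{Si}. Combining this with the
theorem of M.~Hochster and C.~Huneke on $R^+$, \cite{HH}, he deduced that
$R\sep$ is a big Cohen--Macaulay algebra when $R$ is excellent and local. Our
purpose is to give simpler proofs of both results, each independent of the
other.

The first is proved in Section \ref{frob}, for arbitrary domains. The argument
in \cite{Si}, and its refinement by A.~Sannai and Singh in \cite{SS}, constructs
all but one of the coefficients in an expression $z=\sum u_ix_i$, obtains the
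last by division, and then computes to show that it is integral. We instead
apply the additive polynomial $T^q-c^{q-1}T$, whose roots are visibly multiples
of $c$. No normalization or verification of integrality is then needed.

In Section \ref{cm} we prove the second result from standard commutative
algebra. The outline is that of Huneke and G.~Lyubeznik, \cite{HL}: induction on
dimension shows that certain images in local cohomology have finite length, and
these are then killed using the Frobenius action. Their proof rests on local
duality, and applies to homomorphic images of Gorenstein rings; the separable
version is in \cite{SS}. P.~H.~Quy, \cite{Qu}, reached all excellent local
domains by adding the theory of attached primes and T.~Kawasaki's theorem that
such rings are images of Cohen--Macaulay rings, \cite{Ka}. Here these tools are
replaced by the fact that a map from a finitely presented module to a flat
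module factors through a free module. The equational lemma of \cite{HL}, and its
separable form in \cite{SS}, are replaced by a bijectivity statement whose proof
involves no computation with cocycles.

For related uses of additive polynomials see \cite{Bh1}, and for the connection
between Lazard's theorem and big Cohen--Macaulay modules see \cite{Ho}. Our
general reference is \cite{Ma}.

\section{Preliminaries}
\label{prelim}

Throughout, $q$ is a power of $p$. The {\it Frobenius closure} $I^F$ of an ideal
$I$ consists of the elements $z$ such that, for some $q$, the element $z^q$ lies
in the ideal generated by the $q$\,th powers of elements of $I$. An integral
extension of domains is {\it separable} if the extension of fraction fields is
separable. We regard $R\sep$ as a subring of $R^+$. It is the directed union of
its module-finite $R$-subalgebras, and $(R\sep)_P=(R_P)\sep$ for each prime $P$
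of $R$.

The rest of this section is needed only in Section \ref{cm}. Modules are not
assumed to be finitely generated. A sequence $y_1,\dots,y_k$ is {\it weakly
regular} on $M$ if each $y_j$ is a nonzerodivisor on
$M/(y_1,\dots,y_{j-1})M$. If an ideal $I$ of a Noetherian ring contains such a
sequence, then $H^i_I(M)=0$ for $i<k$. We also use the following textbook facts.

\begin{enumerate}
\item[(a)] An excellent local domain is catenary, its localizations are
excellent, its formal fibers are regular, and its completion is
equidimensional; see \cite[Theorem 31.7 and \S32]{Ma}.
\item[(b)] Let $C\to D$ be a flat local map of Noetherian local rings, and let
$y_1,\dots,y_k\in D$ lift a regular sequence on the closed fiber. Then this
sequence is regular on $D$, and each $D/(y_1,\dots,y_j)$ is flat over $C$,
\cite[Corollary to Theorem 22.5]{Ma}. Hence it is weakly regular on
$N\otimes_CD$ for every $C$-module $N$.
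\item[(c)] A homomorphism from a finitely presented module to a flat module
factors through a free module of finite rank, \cite{La}.
\end{enumerate}

The next lemma is well known, see \cite[\S2.1]{Bh2} and \cite[6.7]{HH}; we
include the proof for completeness.

\begin{lemma}
\label{depth}
Let $C$ be a Noetherian local ring, and $M$ a $C$-module with $H^i_P(M_P)=0$ for
all primes $P$ and all $i<\hgt P$.
\begin{enumerate}
\item If $\hgt(y_1,\dots,y_j)=j$ for $1\le j\le k$, then $y_1,\dots,y_k$ is
weakly regular on $M$.
\item If $C$ is regular, then $M$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $y_j$ is the first element at which weak regularity fails. Then
$y_j$ lies in an associated prime $P$ of $N=M/(y_1,\dots,y_{j-1})M$, and
$\hgt P\ge j$. Thus $H^i_P(M_P)=0$ for $i<j$, and the long exact sequences for
$y_1,\dots,y_{j-1}$ give $H^0_P(N_P)=0$, a contradiction.

(2) Suppose $\Tor_{j+1}(-,M)=0$ for some $j\ge1$, as is the case for large $j$.
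Each prime $P$ is minimal over an ideal $J$ generated by a regular sequence.
Then $C/P$ embeds in $C/J$, so $\Tor_j(C/P,M)$ embeds in $\Tor_j(C/J,M)$. The
latter is Koszul homology, and vanishes by (1). Prime filtrations now give
$\Tor_j(-,M)=0$, and we descend to $j=1$.
\end{proof}

\section{Frobenius closure and separable extensions}
\label{frob}

We begin with the main theorem of \cite{Si}. As in \cite{SS}, excellence is not
required.

\begin{theorem}
\label{main}
Let $I$ be an ideal in a domain $R$ of characteristic $p>0$, and let
$z\in I^F$. Then $z\in IS$ for some module-finite separable extension domain $S$
of $R$.
\end{theorem}

\begin{proof}
We may assume $z\ne0$. Choose $q>1$ and nonzero $x_1,\dots,x_n\in I$ with
$z^q\in(x_1^q,\dots,x_n^q)$, and set
$$
c=(x_1\cdots x_n)^2,\qquad g(T)=T^q-c^{q-1}T .
$$
The polynomial $g$ is additive, and its roots are the elements $\lambda c$ with
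$\lambda\in\mathbb F_q$. As $x_1^q$ divides $c^{q-1}$, we may write
$g(z)=\sum a_ix_i^q$ with $a_i\in R$. Let $u_i\in R\sep$ be a root of the monic
separable polynomial
$$
U^q-(c/x_i)^{q-1}U-a_i\ \in\ R[U].
$$
Then $g(x_iu_i)=a_ix_i^q$, so $z-\sum x_iu_i$ is a root of $g$. Thus
$z=\sum x_iu_i+\lambda c$ for some $\lambda\in\mathbb F_q$, and we take
$S=R[u_1,\dots,u_n,\lambda]$.
\end{proof}

\begin{remark}
Equations of this shape come from \cite{Si}. The device of exhibiting
$z-\sum x_iu_i$ as a root of an additive polynomial belongs to the equational
lemmas of \cite{HH} and \cite{HL}, and is explicit in \cite[Example 4.1]{SS}. The
simplification lies in choosing a separable polynomial whose roots are known in
advance.

This choice also sharpens the solvability statement of \cite{SS}. Suppose
$\mathbb F_q\subseteq R$. The conjugates of $u_i$ lie in
$u_i+\mathbb F_q\,c/x_i$, so the extension of fraction fields is Galois, and
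$\sigma\mapsto(\sigma u_i-u_i)_i$ shows that its group is an elementary abelian
$p$-group.
\end{remark}

The statement for plus closure, \cite[Corollary 3.4]{Si}, follows:

\begin{corollary}
\label{plus}
Let $R$ be a domain of characteristic $p>0$. Then $JR^+\cap R\sep=J$ for each
ideal $J$ of $R\sep$. In particular, if $I$ is an ideal of $R$ and
$z\in IR^+\cap R$, then $z\in IS$ for some module-finite separable extension
domain $S$ of $R$.
\end{corollary}

\begin{proof}
Every element of $R^+$ has a $q$\,th power in $R\sep$ for some $q$, so
$JR^+\cap R\sep\subseteq J^F$. Since $R\sep$ has no proper separable integral
extension domain, Theorem \ref{main} gives $J^F=J$. For the last assertion take
$J=IR\sep$, and adjoin to $R$ the coefficients in an expression for $z$ as an
element of $IR\sep$.
\end{proof}

By the corollary, a sequence in $R$ that is regular on $R^+$ is regular on
$R\sep$. The big Cohen--Macaulay theorem of \cite{Si} is therefore immediate if
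one grants \cite{HH}. We next prove it without that assumption.

\section{A separable big Cohen--Macaulay algebra}
\label{cm}

In this section $(R,m)$ is a Noetherian local domain of characteristic $p>0$,
$L$ is a separable closure of its fraction field, and $B=R\sep\subseteq L$. The
Frobenius map on a \v Cech complex induces an additive endomorphism $F$ of
$H^i_m(B)$.

\begin{lemma}
\label{bijective}
Suppose $m\ne0$. Let $e\ge1$ and $a_0,\dots,a_{e-1}\in R$, with $a_0\ne0$. Then
$F^e+a_{e-1}F^{e-1}+\dots+a_1F+a_0$ is bijective on $H^i_m(B)$ for every $i$.
\end{lemma}

\begin{proof}
Let $g(T)=T^{p^e}+a_{e-1}T^{p^{e-1}}+\dots+a_0T$. For each nonzero $f\in R$, this
polynomial induces an endomorphism of the group $L/B_f$. It is surjective
because $g(T)-y$ is separable for each $y\in L$, and injective because $g$ is
monic and $B_f$ is integrally closed in $L$.

Let $C^\bullet$ denote the \v Cech complex on nonzero generators of $m$. Being
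additive, $g$ acts componentwise on the complexes
$C^\bullet(B)\subseteq C^\bullet(L)$. It is an automorphism of the quotient
complex, whose terms are direct sums of groups $L/B_f$. Since $C^\bullet(L)$ is
exact, the connecting map identifies the $(i-1)$\,st cohomology of the quotient
with $H^i_m(B)$, compatibly with $g$.
\end{proof}

\begin{theorem}
\label{big}
If $(R,m)$ is an excellent local domain of characteristic $p>0$, then $R\sep$ is
a balanced big Cohen--Macaulay algebra: $mR\sep\ne R\sep$, and each system of
parameters for $R$ is a regular sequence on $R\sep$.
\end{theorem}

\begin{proof}
We have $mB\neq B$ by lying over. We use induction on $d=\dim R$, the case $d=0$
being trivial. Let $d\ge1$, so that the theorem holds for $R_P$ whenever
$P\ne m$. It suffices to prove that
$$
H^i_m(B)=0\qquad\text{for } i<d .
$$
Indeed, $B$ then satisfies the hypothesis of Lemma \ref{depth}, and part (1) of
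that lemma applies to each system of parameters since $R$ is a catenary local
domain.

By Cohen's structure theorem, the completion $\Rh$ is module-finite over a
regular local subring $(A,\fn)$ of dimension $d$. Set $M=B\otimes_R\Rh$.

\smallskip
{\it Step 1. The module $M_\fq$ is flat over $A_\fq$ for each prime $\fq\ne\fn$
of $A$.}

Let $Q$ be a prime of $\Rh$ lying over $\fq$, and set $P=Q\cap R$. Then
$P\ne m$. Since $\Rh$ is catenary and equidimensional,
$$
\hgt Q=d-\dim\Rh/Q=d-\dim A/\fq=\hgt\fq .
$$
Let $\mathbf x$ be a system of parameters for $R_P$, and let $\mathbf y$ lift a
system of parameters for the closed fiber of the flat map $R_P\to\Rh_Q$. This
fiber is regular by (a). The sequence $\mathbf x$ is regular on $B_P$ by
induction, hence weakly regular on $M_Q=B_P\otimes_{R_P}\Rh_Q$. By (b),
$\mathbf y$ is weakly regular on
$M_Q/\mathbf xM_Q=(B_P/\mathbf xB_P)\otimes_{R_P}\Rh_Q$. As
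$\mathbf x,\mathbf y$ has length $\hgt Q$, we obtain $H^i_Q(M_Q)=0$ for
$i<\hgt\fq$.

These modules are the localizations of $H^i_\fq(M_\fq)$ at the maximal ideals of
$\Rh_\fq$, so $H^i_\fq(M_\fq)=0$ for $i<\hgt\fq$. This holds for every
$\fq\neq\fn$, and Lemma \ref{depth}\,(2) gives the claim.

\smallskip
{\it Step 2. If $S\subseteq B$ is a module-finite $R$-subalgebra and $i<d$, then
the image $V$ of $H^i_m(S)\to H^i_m(B)$ is a finitely generated $R$-module.}

Let $N=S\otimes_R\Rh$, a finitely generated $A$-module, and let
$\iota\colon N\to M$ be the natural map. Tensoring with $\Rh$ does not change an
$m$-torsion module, so flat base change identifies $V$ with the image of
$H^i_\fn(N)\to H^i_\fn(M)$. In particular $V$ is an Artinian $A$-module.

Let $\fq\ne\fn$. By Step 1 and (c), $\iota_\fq$ factors through a free
$A_\fq$-module of finite rank. Since $N$ is finitely presented we may clear
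denominators, and find $s\in A\setminus\fq$ such that $s\iota$ factors as
$$
N\longrightarrow A^r\longrightarrow M .
$$
But $H^i_\fn(A)=0$, so $sV=0$. Thus the annihilator of $V$ in $A$ lies in no
prime other than $\fn$, and the Artinian module $V$ has finite length. It is
then finitely generated over $\Rh$ and, being $m$-torsion, over $R$.

\smallskip
{\it Step 3. Each $\eta\in H^i_m(B)$ with $i<d$ is zero.}

The element $\eta$ lies in some $V$ as in Step 2, and $F(V)\subseteq V$ because
$S$ is a subring of $B$. Since $V$ is Noetherian, there is a relation
$$
F^e(\eta)+a_{e-1}F^{e-1}(\eta)+\dots+a_0\eta=0
$$
with $e\ge1$ and $a_j\in R$. If $a_0=0$, replace it by a nonzero element of a
power of $m$ that annihilates $\eta$. Lemma \ref{bijective} now gives $\eta=0$.
\end{proof}

\begin{remark}
Theorem \ref{big} in turn gives the theorem of Hochster and Huneke for all
excellent local domains. If $x_1,\dots,x_d$ is a system of parameters, then
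$x_1^q,\dots,x_d^q$ is regular on $B$, so $x_1,\dots,x_d$ is regular on
$B^{1/q}$; and $R^+$ is the directed union of the rings $B^{1/q}$.
\end{remark}

\begin{thebibliography}{HH}

\bibitem[Bh1]{Bh1} B.~Bhatt, {\it Annihilating the cohomology of group schemes},
Algebra Number Theory {\bf 6} (2012), 1561--1577.

\bibitem[Bh2]{Bh2} B.~Bhatt, {\it Cohen--Macaulayness of absolute integral
closures}, arXiv:2008.08070.

\bibitem[HH]{HH} M.~Hochster and C.~Huneke, {\it Infinite integral extensions
and big Cohen--Macaulay algebras}, Ann. of Math. {\bf 135} (1992), 53--89.

\bibitem[Ho]{Ho} H.~Holm, {\it The structure of balanced big Cohen--Macaulay
modules over Cohen--Macaulay rings}, arXiv:1408.5152.

\bibitem[HL]{HL} C.~Huneke and G.~Lyubeznik, {\it Absolute integral closure in
positive characteristic}, Adv. Math. {\bf 210} (2007), 498--504.

\bibitem[Ka]{Ka} T.~Kawasaki, {\it On arithmetic Macaulayfication of Noetherian
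rings}, Trans. Amer. Math. Soc. {\bf 354} (2002), 123--149.

\bibitem[La]{La} D.~Lazard, {\it Autour de la platitude}, Bull. Soc. Math.
France {\bf 97} (1969), 81--128.

\bibitem[Ma]{Ma} H.~Matsumura, {\it Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem[Qu]{Qu} P.~H.~Quy, {\it On the vanishing of local cohomology of the
absolute integral closure in positive characteristic}, arXiv:1504.02925.

\bibitem[SS]{SS} A.~Sannai and A.~K.~Singh, {\it Galois extensions, plus
closure, and maps on local cohomology}, Adv. Math. {\bf 229} (2012), 1847--1861;
numbering as in arXiv:1104.0413.

\bibitem[Si]{Si} A.~K.~Singh, {\it Separable integral extensions and plus
closure}, Manuscripta Math. {\bf 98} (1999), 497--506.

\end{thebibliography}

\end{document}
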